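# CONSTANTS OF GENERALIZED QUANTUM GROUPS AND MODULAR FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal R-matrix of a generalized quantum group exists once certain elements of a free algebra, the constants, have been set to zero. Frønsdal asked for their classification. We express the irreducible constants, for arbitrary parameters, through the parabolic cohomology of the three-strand braid group, and compute them in an infinite family of cases.

For an algebra with two generators and all parameters equal to ±1, the irreducible constants of bidegree (k,3) form two copies of the space of cusp forms of weight k+2 for SL₂(ℤ). They are given explicitly by period polynomials.

We also find two points of parameter space that lie on exactly the same determinantal hypersurfaces for a given degree. One has irreducible constants in that degree and the other has none. The constants therefore cannot be classified by these hypersurfaces.

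**TABLE**

1. Introduction.
2. Irreducible Constants.
3. Elimination of Generators.
4. Constants as Parabolic Cohomology.
5. An Explicit Family.
6. Cusp Forms.
7. The Hypersurfaces do not Determine the Constants.

References.

## 1. Introduction.

A generalized quantum group [F] starts from a matrix of non-zero numbers $q^{ij}$ and a free algebra equipped with twisted derivations. The Yang–Baxter relation becomes a recursion for the coefficients of the R-matrix. The recursion can be solved unless there are constants, that is, elements annihilated by all the derivations. The quantum Serre relations are the familiar examples. Dividing out the constants, degree after degree, gives what is now called a Nichols algebra of diagonal type. To classify the constants is to find the defining relations of all these algebras, and so to extend the theorem of Gabber and Kac [GK] to the whole parameter space.

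Several parts of the problem are settled. The hypersurfaces on which constants appear are known from a determinant formula [V][MS]. At a general point of one hypersurface there are $(n-2)!$ constants multilinear in $n$ generators [K][FG]. The algebras with a finite root system have been classified [H] and presented [A]. For arbitrary parameters there are topological descriptions, by the cohomology of braid groups [ETW] and by intersection cohomology [KS].

One could hope for a general rule that reads off the constants of a given degree from the list of hypersurfaces through a point. Our first main result, Theorem 7, is that **no such rule exists**. The counterexample has seven generators and rational parameters.

The second main result, Theorem 6.1, shows what a classification would have to contain. Take two generators $x,y$ with
$$q^{xx}=q^{xy}=1,\qquad q^{yx}=q^{yy}=-1 .$$
Let $\mathcal C_{k,3}$ be the space of irreducible constants of degree $k$ in $x$ and 3 in $y$. Then
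$$\mathcal C_{k,3}\;\cong\;\mathcal S_{k+2}\oplus\overline{\mathcal S}_{k+2},\tag{1.1}$$
where $\mathcal S_{k+2}$ is the space of cusp forms of weight $k+2$ for $SL_2(\mathbb Z)$. The first two of these constants have degree 13 and belong to Ramanujan's form Δ. They are written out in (6.3).

Both results rest on Theorem 4, which is valid for all parameters, and on Theorem 5, which evaluates it in a family of examples.

The following ingredients come from earlier work. The elimination of Section 3 is due to Rosso [R] and to Heckenberger and Schneider [HS]. The cohomological step in Theorem 4 is an elementary form of the three-strand case of the theorem of Kapranov and Schechtman [KS]. Cubic relations of Nichols algebras over groups were studied through the three-strand braid group in [HLV]. Diaconu and Paşol [DP] met cusp forms in multiple Dirichlet series for star-shaped diagrams; together with [Sa] and [KS], their work anticipates Theorem 6.2. To our knowledge Theorems 6.1 and 7 are new.

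We do not reach the complete classification that was asked for in [F]. The dimension formula (4.3) contains a term that counts the invariants of a monodromy group. We show that this term cannot be read off from the hypersurfaces, but we do not evaluate it for all parameters.

## 2. Irreducible Constants.

Let $B$ be the complex algebra freely generated by finitely many elements $\xi_i$, graded by the degree in each of them. Let $B_+$ be its part of positive degree. Define automorphisms $\kappa_i$ and operators $\partial_i$ by
$$\kappa_i\xi_j=q^{ij}\xi_j,\qquad \partial_i\xi_j=\delta_{ij},\qquad \partial_i(fg)=(\partial_if)g+(\kappa_if)(\partial_ig).\tag{2.1}$$
A constant is an element of $B_+$ annihilated by every $\partial_i$.

In total degree $n\ge1$, let $S$ be the matrix that pairs products of $n$ derivations with products of $n$ generators. The coefficients of the R-matrix are the entries of $S^{-1}$ [F, Proposition 5.2]. The kernels of these matrices form a graded ideal $I$. It is described recursively: an element $f\in B_+$ lies in $I$ if and only if all the $\partial_if$ lie in $I$. The quotient $B/I$ is the Nichols algebra.

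**Definition 2.** The space of irreducible constants is
$$\mathcal C=I/(B_+I+IB_+).\tag{2.2}$$

In each degree, $\mathcal C$ consists of the constants that appear after those of lower degree have been divided out. Its dimension is the number of relations of that degree in a minimal presentation of $B/I$.

In the degree that is multilinear in $n$ generators one has [V][MS]
$$\det S=\prod_{|T|\ge2}(1-Q_T)^{(|T|-2)!\,(n-|T|+1)!},\qquad Q_T=\prod_{i,j\in T,\ i\ne j}q^{ij}.\tag{2.3}$$
Here $T$ runs over subsets of the $n$ generators. The hypersurfaces in question are those with equations $Q_T=1$.

## 3. Elimination of Generators.

Divide the generators into two classes, written $x_a$ and $y_i$. The total degree in the $y_i$ will be called the *order*. Let $B_X$ be the subalgebra of $B/I$ generated by the $x_a$.

Suppose that $M$ is a vector space and that $\sigma$ is an invertible solution of the braid relation on $M\otimes M$. Let $\sigma_j$ denote its action on the factors $j,j+1$ of $M^{\otimes n}$. Put $\Omega_1=1$ and
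$$\Omega_n=(1\otimes\Omega_{n-1})(1+\sigma_1+\sigma_1\sigma_2+\dots+\sigma_1\cdots\sigma_{n-1}).\tag{3.1}$$
Let $J_n=\ker\Omega_n$ and $J=\bigoplus J_n$. Then $T(M)/J$ is the Nichols algebra of $(M,\sigma)$.

**Proposition 3.1.** There are a graded space $M$ of order one containing the $y_i$, a braiding $\sigma$ of $M$, and an algebra $B'=B_X\otimes T(M)$ with the two factors as subalgebras, such that:

(a) For homogeneous $f\in M^{\otimes n}$ one has $x_af=\lambda fx_a+D_af$, with a non-zero scalar $\lambda$. The operators $D_a$ preserve $M^{\otimes n}$ and commute with the $\sigma_j$.

(b) $B'$ is the quotient of $B$ by the ideal generated by the elements of $I$ of order at most one.

(c) The image of $I$ in $B'$ is $I'=B_X\otimes J$.

**Proof.** Let $M\subset B/I$ be spanned by the iterated braided commutators of the $x_a$ with the $y_i$. We use the following theorem [HS, Section 8]; see also [R]. The space $M$ is a Yetter–Drinfeld module over the bosonization of $B_X$, and $B/I$ is the smash product of the Nichols algebra of $M$ with $B_X$.

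Let $B'$ be the smash product of $T(M)$ with $B_X$. This gives (a) and (c). The algebra $B'$ agrees with $B/I$ in orders 0 and 1, and it is the tensor algebra over $B_X$ of its part of order one. This gives (b). ∎

For the family used in Sections 6 and 7 we shall verify (a)–(c) directly.

**Proposition 3.2.** For $n\geq2$, the irreducible constants of order $n$ form the space
$$\mathcal C^{(n)}=J_n\Big/\Big(MJ_{n-1}+J_{n-1}M+\sum_aD_aJ_n\Big).\tag{3.2}$$

**Proof.** By (b), in orders $n\geq2$ the kernel of $B\to B'$ lies in $B_+I+IB_+$. We may therefore compute in $B'$, where $I'=J\oplus\sum x_aI'$. Put
$$L=MJ+JM+\sum D_aJ+\sum x_aI'.$$
By (a), $L\subset B'_+I'+I'B'_+$. For the opposite inclusion it is enough to multiply $I'$ by a generator on either side. We have $x_aI'\subset L$ and $I'y_i\subset L$. Next, $Jx_a\subset x_aJ+D_aJ$, so $I'x_a\subset L$. Finally $MB_X\subset B_XM$, so $y_iI'\subset B_XMJ\subset L$. ∎

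## 4. Constants as Parabolic Cohomology.

Let $G$ be the braid group with generators $s_1,s_2$ and relation $s_1s_2s_1=s_2s_1s_2$. Put
$$\alpha=s_1s_2s_1,\qquad \gamma=s_2s_1,\qquad z=\alpha^2=\gamma^3 .$$
The element $z$ is central. The quotient $G/\langle z\rangle=PSL_2(\mathbb Z)$ is the free product of the cyclic groups generated by $\alpha$ and $\gamma$.

**Definition 4.** Let $U$ be a $G$-module. A one-cocycle $\phi:G\to U$ is parabolic if $\phi(s_j)\in(1-s_j)U$ for $j=1,2$. The classes of parabolic cocycles form the space $H^1_p(U)$.

Since $s_1$ and $s_2$ are conjugate, either one of the two conditions implies the other. We write $U^g$ for the space fixed by $g$.

**Theorem 4.** Let $G$ act on $M^{\otimes3}$ by $s_j=-\sigma_j$, and let $H=H^1_p(M^{\otimes 3})$. For arbitrary parameters,
$$\mathcal C^{(3)}\cong H\Big/\sum_aD_aH .$$

**Proof.** On any $G$-module $U$, the operator $\Omega_3$ has the two factorizations
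$$\Omega_3=(1-s_2+s_1s_2)(1-s_1)=(1-s_1+s_2s_1)(1-s_2).$$
The values $\phi(s_1)=u$ and $\phi(s_2)=v$ define a cocycle if and only if
$$(1-s_2+s_1s_2)u=(1-s_1+s_2s_1)v.$$
Each $h\in\ker\Omega_3$ thus defines a parabolic cocycle $\phi_h$, with
$$\phi_h(s_1)=(1-s_1)h,\qquad \phi_h(s_2)=0.$$

Every parabolic class arises in this way, since one can subtract a coboundary to make $\phi(s_2)=0$. The cocycle $\phi_h$ is a coboundary if and only if $(1-s_1)h=(1-s_1)m$ for some $m\in U^{s_2}$. This means that $h\in U^{s_1}+U^{s_2}$. Hence
$$\ker\Omega_3\big/\big(U^{s_1}+U^{s_2}\big)\cong H^1_p(U),\tag{4.1}$$
naturally in $U$.

For $U=M^{\otimes3}$ we have $U^{s_1}=J_2M$ and $U^{s_2}=MJ_2$. The theorem now follows from (3.2). ∎

**Remark.** Every multilinear degree with at least three generators is covered, because any three of them may be taken as the $y_i$. Other degrees reduce to multilinear ones by polarization. One replaces each generator by several copies with the same parameters, and takes the invariants under permutations of the copies.

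When $U$ is finite-dimensional, (4.1) gives
$$\dim\ker\Omega_3=\dim H^1_p(U)+2\dim U^{s_1}-\dim U^G .\tag{4.2}$$

**Proposition 4.** Let $U$ be a finite-dimensional, completely reducible $G$-module on which $z$ acts as a scalar. If $z\ne1$, then $H^1_p(U)=0$. If $z=1$, then
$$\dim H^1_p(U)=\dim U-\dim U^\alpha-\dim U^\gamma-\dim U^{s_1}+2\dim U^G .\tag{4.3}$$
In the second case, let
$$\mathcal P=\{h\in U:\ (1+\alpha)h=0,\ (1+\gamma+\gamma^2)h=0\}.$$
Every $h\in\mathcal P$ satisfies
$$(1-s_1+s_1s_2)h=0,\tag{4.4}$$
and the map (4.1) identifies $\mathcal P/(1-\alpha)U^{s_2}$ with $H^1_p(U)$.

**Proof.** From $\phi(gz)=\phi(zg)$ we get $(z-1)\phi(g)=(g-1)\phi(z)$. If $z\neq1$, every cocycle is therefore a coboundary.

Suppose that $z=1$. The same identity shows that $\phi(z)\in U^G$. If $\phi$ is parabolic, its image in the coinvariants $U_G$ is a homomorphism that vanishes on $s_1$ and $s_2$. By complete reducibility $U^G\to U_G$ is bijective, so $\phi(z)=0$. Thus $\phi$ is a cocycle of $PSL_2(\mathbb Z)$.

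Such a cocycle is given by arbitrary values
$$\phi(\alpha)\in\ker(1+\alpha)=(1-\alpha)U,\qquad \phi(\gamma)\in\ker(1+\gamma+\gamma^2)=(1-\gamma)U .$$
Since $\alpha=\gamma s_2$, the normalization $\phi(s_2)=0$ says that the two values are equal. The normalized cocycles are therefore parametrized by $\mathcal P$. The coboundaries among them correspond to $(1-\alpha)U^{s_2}$, a space of dimension $\dim U^{s_2}-\dim U^G$.

The sum $(1-\alpha)U+(1-\gamma)U$ has codimension $\dim U^G$. It follows that
$$\dim\mathcal P=\dim U-\dim U^\alpha-\dim U^\gamma+\dim U^G ,$$
which gives (4.3).

Let $h\in\mathcal P$. From $s_2\alpha=\gamma^2$ and $\alpha h=-h$ we obtain $(1-s_2+s_2s_1)h=0$. Conjugation by $\alpha$ exchanges $s_1$ and $s_2$, so (4.4) holds as well. In particular $h\in\ker\Omega_3$. Finally,
$$\phi_h(\gamma)=s_2(1-s_1)h=h,$$
so $\phi_h$ is the normalized cocycle with parameter $h$. ∎

## 5. An Explicit Family.

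Take generators $x_1,\dots,x_r$ and $y_1,\dots,y_p$. The indices $a,b$ refer to the first class and $i,j$ to the second. Choose the parameters
$$q^{ab}=q^{ai}=1,\qquad q^{ia}=t_a,\qquad q^{ij}=c,\qquad\text{with } t_a^3\ne1 .\tag{5.1}$$

The commutators $[x_a,x_b]$ are constants. Let $B'$ be the quotient of $B$ by these commutators, and let $D_a=\operatorname{ad}x_a$. Lazard elimination gives $B'=\mathbb C[x]\otimes T(M)$, where $M$ has the basis $D^my_i$, $m\in\mathbb N^r$. We collect the basis vectors into formal series,
$$y_i(u)=e^{u\cdot x}\,y_i\,e^{-u\cdot x}=\sum_m\frac{u^m}{m!}D^my_i,\qquad u=(u_1,\dots,u_r).$$
Products such as $tu$ are taken componentwise.

**Proposition 5.** Statements (a)–(c) of Proposition 3.1 hold with
$$\sigma\big(y_j(u)\otimes y_i(v)\big)=c\;y_i(v)\otimes y_j\big(tu+(1-t)v\big).\tag{5.2}$$

**Proof.** The map $(u,v)\mapsto(v,tu+(1-t)v)$ is the Burau matrix, so $\sigma$ satisfies the braid relation. It commutes with simultaneous translation of $u$ and $v$, hence with the $D_a$. This gives (a).

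The operator $\partial_a$ is an ordinary derivation and annihilates $y_i(u)$. On $\mathbb C[x]\otimes T(M)$ it acts as $\partial/\partial x_a$. The ideal $I'$ is stable under these derivations and under multiplication by the $x_a$. Therefore $I'=\mathbb C[x]\otimes J'$, where $J'=I'\cap T(M)$. We must show that $J'=J$.

From (2.1) and the definition of $y_j(u)$,
$$\partial_iy_j(u)=\delta_{ij}e^{(t-1)u\cdot x},\qquad \kappa_iy_j(u)=c\,y_j(tu),\qquad y_j(u)e^{v\cdot x}=e^{v\cdot x}y_j(u-v).$$
Apply $\partial_i$ to a product of $n$ series and move the exponential to the left. The result is
$$\partial_i=(\iota_i\otimes1)(1+\sigma_1+\dots+\sigma_1\cdots\sigma_{n-1})\quad\text{on }M^{\otimes n},\tag{5.3}$$
where
$$\iota_i(D^my_j)=\delta_{ij}\prod_a\big((t_a-1)x_a\big)^{m_a}.$$

Since $t_a\ne1$, the combined map $(\iota_i):M\to\mathbb C[x]^p$ is bijective. An element of $M^{\otimes n}$ thus lies in $J'$ exactly when the sum in (5.3) sends it into $M\otimes J'_{n-1}$. Starting from $J'_0=0$, we obtain $J'_n=\ker\Omega_n$. This proves (c), and (b) follows because $J'_0=J'_1=0$. ∎

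Now identify
$$M^{\otimes3}=(\mathbb C^p)^{\otimes3}\otimes\bigotimes_a\operatorname{Sym}(\mathbb C^3).$$
In the $a$-th copy of $\mathbb C^3$, the basis vector $e_j$ stands for $D_a$ acting on the $j$-th factor. The braid group acts on that copy by the Burau matrices with parameter $t=t_a$. The operator $D_a$ is multiplication by the fixed vector $e_1+e_2+e_3$. This vector has the invariant complement
$$W_t=\{(u_1,u_2,u_3):\ t^2u_1+tu_2+u_3=0\}.$$

In the coordinates $u_2-u_1$, $u_3-u_2$, the two Burau matrices on $W_t$ are
$$b_1=\begin{pmatrix}-t&0\\ t&1\end{pmatrix},\qquad b_2=\begin{pmatrix}1&1\\0&-t\end{pmatrix}.\tag{5.4}$$
The eigenvalues of $b_1b_2$ are $t\omega$ and $t\omega^2$, with $\omega=e^{2\pi i/3}$. Hence $(b_1b_2)^3=t^3$. On an invariant line, $b_1b_2$ would act by $1$ or $t^2$. Since $t^3\neq1$, the module $W_t$ is irreducible.

**Theorem 5.** With the parameters (5.1), the irreducible constants of order three and of degree $k_a$ in $x_a$ form the space $H^1_p(U_k)$, where
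$$U_k=(\mathbb C^p)^{\otimes3}\otimes\bigotimes_a\operatorname{Sym}^{k_a}W_{t_a}.$$
Here $s_j$ acts as $-c$ times the tensor product of the transposition $(j,j+1)$ and the operators induced by $b_j$. The space vanishes unless $c^6\prod t_a^{3k_a}=1$, and then its dimension is given by (4.3). Every class is represented by a constant of $B'$.

**Proof.** As a $G$-module,
$$M^{\otimes3}=\mathbb C[D_1,\dots,D_r]\otimes\bigoplus_kU_k,\tag{5.5}$$
with trivial action on the first factor. Theorem 4 gives the first statement.

Tensor products of finite-dimensional, completely reducible complex representations are completely reducible, by a theorem of Chevalley. Proposition 4 therefore applies, with $z=c^6\prod t_a^{3k_a}$. The elements of $\mathcal P$ are constants by (4.4) and (5.3). ∎

## 6. Cusp Forms.

Take $r=p=1$ and $t=c=-1$. This is the algebra of the Introduction, and here $B'=B$.

The plane $W_{-1}$ has the basis $X=e_1+e_2$, $Y=e_2+e_3$. A polynomial $P(X,Y)$ determines an element of $B$ as follows. Expand it in $e_1,e_2,e_3$ and substitute
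$$e_1^le_2^me_3^n\;\longmapsto\;(D^ly)(D^my)(D^ny),\qquad D=\operatorname{ad}x.\tag{6.1}$$

**Theorem 6.1.** There is a natural isomorphism $\mathcal C_{k,3}\cong\mathcal S_{k+2}\oplus\overline{\mathcal S}_{k+2}$. In particular,
$$\sum_k\dim\mathcal C_{k,3}\;w^k=\frac{2w^{10}}{(1-w^4)(1-w^6)} .$$
For $k$ even, the substitution (6.1) turns every homogeneous solution of degree $k$ of
$$\begin{aligned}&P(X,Y)+P(-Y,X)=0,\\ &P(X,Y)+P(X-Y,X)+P(-Y,X-Y)=0\end{aligned}\tag{6.2}$$
into a constant of $B$. These constants represent all of $\mathcal C_{k,3}$. Those that represent zero are the multiples of $X^k-Y^k$.

**Proof.** Since $-c=1$, the generators of $G$ act on polynomials by
$$s_1P=P(X,X+Y),\qquad s_2P=P(X-Y,Y).$$
This is the standard action, through the surjection $G\to SL_2(\mathbb Z)$.

For odd $k$ we have $z=-1$, and both sides of the isomorphism vanish. For even $k$, Theorem 5 and Proposition 4 identify $\mathcal C_{k,3}$ with the parabolic cohomology of $PSL_2(\mathbb Z)$ in $\operatorname{Sym}^k\mathbb C^2$. The Eichler–Shimura theorem [Sh, Chapter 8] states that this is $\mathcal S_{k+2}\oplus\overline{\mathcal S}_{k+2}$. The generating function follows from $\bigoplus\mathcal S_m=\Delta\cdot\mathbb C[E_4,E_6]$.

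We have $\alpha P=P(-Y,X)$ and $\gamma P=P(X-Y,X)$, so (6.2) is the definition of $\mathcal P$. The space fixed by $s_2$ is $\mathbb CY^k$. Its image under $1-\alpha$ is $\mathbb C(X^k-Y^k)$. ∎

**Example.** The first irreducible constants of order three occur at $k=10$. They come from the period polynomials of Δ [KZ]:
$$\begin{aligned}P^+&=X^2Y^2(X^2-Y^2)^3,\\ P^-&=4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9 .\end{aligned}\tag{6.3}$$
Both relations must be imposed before the R-matrix of this algebra can be continued through degree 13.

The same phenomenon occurs for parameters of Kac–Moody type. Consider the star-shaped Dynkin diagram with centre $y$ and $r$ ends $x_a$. Put $q^{aa}=q^{yy}=q^{ya}=-1$, and let all the other parameters equal 1. These values satisfy the Kac–Moody condition (1.8) of [F] for the Cartan matrix of the star.

**Theorem 6.2.** For these parameters, the irreducible constants that are cubic in $y$ and linear in each $x_a$ form the space
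$$\bigoplus_{0\le j\le r/2}\big(\mathcal S_{r-2j+2}\oplus\overline{\mathcal S}_{r-2j+2}\big)^{\oplus m_j},\qquad m_j=\binom rj-\binom r{j-1}.$$

**Proof.** The parameter $q^{aa}$ does not enter in degrees that contain $x_a$ at most once. We may therefore replace it by 1 and apply Theorem 5. The module is $(\mathbb C^2)^{\otimes r}$, in which $\operatorname{Sym}^{r-2j}\mathbb C^2$ has multiplicity $m_j$. Each summand is treated as in Theorem 6.1. ∎

## 7. The Hypersurfaces do not Determine the Constants.

In (5.1) take $p=3$, $r=4$ and $c=1/4$. We compare the two points
$$\text{(I)}\quad t=(2,2,2,2),\qquad\qquad\text{(II)}\quad t=(2,2,-2,-2).$$

**Theorem 7.** The points (I) and (II) lie on exactly the same hypersurfaces $Q_T=1$. In the degree that is multilinear in all seven generators, one has:

| | irreducible constants | rank of $S$ |
|---|---|---|
| (I) | 2 | 1212 |
| (II) | 0 | 1213 |

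**Proof.**

**Step 1.** *The hypersurfaces.* Let $T$ consist of $m$ of the $y_i$ and a subset $A$ of the $x_a$, with $|T|\geq 2$. Then
$$Q_T=4^{-m(m-1)}\prod_{a\in A}t_a^m .$$
At both points, $Q_T=1$ in exactly three cases: $m=0$; $m=2$ and $|A|=2$; $m=3$ and $|A|=4$.

**Step 2.** *The terms common to both points.* Let $U_A$ be the part of $\bigoplus U_k$ that is multilinear in $y_1,y_2,y_3$ and in the $x_a$ with $a\in A$. It is the sum of six copies of
$$V_A=\bigotimes_{a\in A}W_{t_a},$$
one for each ordering of the $y_i$. The group $G$ permutes the copies through the regular action of the symmetric group.

The eigenvalues of $b_1^2$ are 1 and 4, and $c^2=1/16$. Thus $s_1^2$ fixes a subspace of $V_A$ of dimension $\binom{|A|}2$. Since $s_1$ exchanges the six copies in pairs,
$$\dim U_A^{s_1}=3\binom{|A|}{2}.\tag{7.1}$$

The centre acts trivially only when $|A|=4$. Write $U$ and $V$ for the spaces in that case. Then $\dim U=96$. The elements $\alpha$ and $\gamma$ permute the six copies freely, so $\dim U^\alpha=48$ and $\dim U^\gamma=32$. By (4.3),
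$$\dim H^1_p(U)=96-48-32-18+2\dim U^G=2\dim U^G-2 .\tag{7.2}$$

**Step 3.** *The invariants.* The space $U^G$ is isomorphic to the space of invariants of the pure braid group in $V$. That group is generated by $s_1^2$, $s_2^2$ and $z$. The element $s_j^2$ acts on each of the four factors of $V$ by
$$g_j=\tfrac12b_j^2\in SL_2 .$$

The matrices $g_1,g_2$ have eigenvalues $2,\tfrac12$ and the same eigenlines as $b_1,b_2$. They have no eigenline in common, because $W_t$ is irreducible. The Zariski closure of the group they generate contains two maximal tori that lie in no common Borel subgroup. It is therefore $SL_2$. Consequently
$$W_t\otimes W_t=\mathbb C\oplus\operatorname{Sym}^2W_t,$$
with the second summand irreducible and self-dual. At the point (I) this gives $\dim U^G=2$.

From (5.4), $\operatorname{tr}g_1g_2=t+t^{-1}$ for $t=\pm2$. Hence
$$\operatorname{tr}g_1g_2^{-1}=\tfrac{25}4-(t+t^{-1})=\begin{cases}15/4,&t=2,\\ 35/4,&t=-2.\end{cases}$$
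The trace on the symmetric square is the square of this number minus one. The modules $\operatorname{Sym}^2W_2$ and $\operatorname{Sym}^2W_{-2}$ are therefore not isomorphic, and at the point (II) we get $\dim U^G=1$.

By (7.2) and Theorem 5, the numbers of irreducible constants are 2 and 0.

**Step 4.** *The ranks.* By (5.5), the multilinear part of $B'$ is the sum over $A$ of $2^{4-|A|}$ copies of $U_A$. Indeed, each $x_a$ with $a\notin A$ occurs either in $\mathbb C[x]$ or as $D_a$. The total dimension is $16\cdot96=1536$.

We compute the kernel of $\Omega_3$ from (4.2) and (7.1). For $|A|<4$ its dimension on $U_A$ is $6\binom{|A|}2$. These subsets contribute
$$6\cdot4\cdot6+4\cdot2\cdot18=288.$$
On $U$ the kernel has dimension $2+36-2=36$ at (I), and $0+36-1=35$ at (II). The ranks of $S$ are $1536-288-36=1212$ and $1536-288-35=1213$. ∎

**Remark.** The elements $s_1^2$, $s_2^2$ and $z$ have the same eigenvalues on $V$ at the two points. What distinguishes the points is whether the monodromy representations $W_{t_a}$ are projectively equivalent to one another. The vanishing factors of (2.3) do not record this, and any classification of the constants has to take it into account.
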